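\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\begin{document}

\title{Eigenvalue clusters and Chern classes of Zoll spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Laplace eigenvalues of a Zoll metric on a homotopy $n$-sphere
  gather in clusters. We ask whether the high clusters always have the
  multiplicities of the round sphere, and prove that they do for
  $4\leq n\leq 7$. The main step holds for every $n\geq4$: below the
  top degree, the manifold of geodesics has the odd Chern characters
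  of the complex quadric. It rests on $3$-adic congruences between
  iterated geodesics. The multiplicity question is not settled here
  for $n\geq 8$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed Riemannian manifold homotopy
equivalent to $S^n$, with $n\geq 4$, whose unit speed geodesics all
have least period $2\pi$. We call it a \emph{Zoll sphere} and put
$m=n-1$. By a theorem of Radeschi and Wilking \cite{RW}, this covers,
up to scale, every metric on $M$ all of whose geodesics are closed.

The geodesic flow is a free circle action on the unit tangent bundle
$S$. Its quotient $X$, the manifold of geodesics, is symplectic of
dimension $2m$. Let $T$ be its complex tangent bundle and
$h\in H^2(X;\Z)$ the Euler class of $S\to X$, with the sign of the
symplectic form. For the round metric $g_0$, the manifold $X$ is a
quadric in $\C P^n$, with hyperplane class $h$, and
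\begin{equation}
  \label{eq:quadric}
  \ch(T_0)=(n+1)e^h-e^{2h}-1,\qquad c(T_0)=\frac{(1+h)^{n+1}}{1+2h}\,.
\end{equation}

\subsection{Around the multiplicities of the clusters}

By work of Weinstein \cite{W77} and Colin de Verdi\`ere \cite{CdV},
there is a constant $C$ such that the spectrum of the Laplacian lies
in the union of the intervals
\[
  \bigl[(k+\tfrac m2)^2-C,\ (k+\tfrac m2)^2+C\bigr],\qquad k\geq0 .
\]
For large $k$, the number $\mu_k(g)$ of eigenvalues in the $k$-th
interval is a polynomial in $k$. Boutet de Monvel and Guillemin
\cite{BdM,BG} identified it as an index:
\begin{equation}
  \label{eq:RR}
  \mu_k(g)=\int_X e^{(k+m/2)h}\,\widehat A(X)
  \qquad\text{for large }k .
\end{equation}
These results leave the following question. \emph{Is $\mu_k(g)$, for
  large $k$, always the dimension of the space of spherical harmonics
  of degree $k$?}

The leading coefficients agree. This is the theorem that a Zoll sphere
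has the round volume, due to Weinstein \cite{W74} for even $n$ and to
Yang \cite{Yang} for odd $n$. It reads
\begin{equation}
  \label{eq:volume}
  \int_X h^m=2 .
\end{equation}
The whole polynomials agree if the geodesic flow is conjugate to the
round one by a homogeneous canonical transformation \cite{W75}. It is
not known whether such a conjugacy always exists. See
\cite{Besse,Zelditch} for more on the spectra of Zoll manifolds.

We answer the question positively for $4\leq n\leq7$, with no
assumption on the flow; see Theorem~\ref{thm:mult}. The case $n=4$
needs only classical index theory and is included for completeness.
The cases $n=5,6,7$ are, to our knowledge, new.

\subsection{The Chern character from the viewpoint of iterated geodesics}

The signature and the Euler characteristic give few relations between
the Chern classes of $X$. We obtain further ones, in every dimension.
Theorem~\ref{thm:odd} states that
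\[
  \ch_j(T)=\frac{n+1-2^j}{j!}\,h^j\qquad\text{for all odd }j<m .
\]Here is the idea. Decompose the variations of a $k$-fold geodesic into
Fourier modes of the circle action. The negative bundle of the energy
then becomes the sum of the negative bundle $N$ of the prime geodesics
and of twisted copies of one bundle, $W=N_\C\oplus T$. Let $k$ be a
power of $3$. The Thom classes of the $k$-fold and the $(k/3)$-fold
geodesics differ by a product of Euler classes of these copies. The
homotopy type of the free loop space determines this product modulo
$k^m$, up to sign. Letting $k$ tend to infinity turns the congruences
into equalities.

The Fourier decomposition is Bott's \cite{Bott}. Equivariant Morse
theory on the loop space was developed by Hingston \cite{Hingston},
and Radeschi and Wilking \cite{RW} used it with integral coefficients
on spheres all of whose geodesics are closed. Our product resembles
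the $p$-adic Gamma class that Bai, Pomerleano and Seidel \cite{BPS}
use for Frobenius structures in quantum cohomology; we need no result
from that work. The final Diophantine step follows the pattern of the
uniqueness theorems for $\C P^n$, as in \cite{LW}.

\subsection{What remains open}

For $n\geq8$ we fall short of a full answer. The congruences control
$W$, but they do not separate the Pontryagin classes of $N$ from those
of $X$. Proposition~\ref{prop:criterion} shows that this is the only
missing information.

\section{Review of the geometry and basic formulae}

We write $R=\Z_{(3)}$ for the integers localised at $3$. A subscript
$0$ on $T$, $N$, $W$ or $F$ refers to the round metric.

\subsection{The manifold of geodesics}

The manifold $S$ is simply connected. Apart from degrees $0$ and
$2n-1$, its cohomology is $\Z/2$ in degree $n$ if $n$ is even, and
$\Z$ in degrees $n-1$ and $n$ if $n$ is odd. The Gysin sequence of
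$S\to X$ and Poincar\'e duality show that $H^*(X;\Z)$ is torsion free
and even, with $H^2(X;\Z)=\Z h$. Each group $H^{2j}$, $0\leq j\leq m$,
has rank one, except that $H^m$ has rank two when $n$ is odd. So the
total rank $\chi=\chi(X)$ is $n$ for even $n$ and $n+1$ for odd $n$.

By \eqref{eq:volume}, the Poincar\'e pairing is unimodular on the
subring $R[h]\subset H^*(X;R)$. The orthogonal complement $E$ is
stable under $h$ and lies in degree $m$. Hence
\begin{equation}
  \label{eq:split}
  H^*(X;R)=R[h]\oplus E,\qquad hE=0,\qquad
  H^*(X;R)/\ker h=R[h]/(h^m).
\end{equation}

On $S$, the bundle $T\oplus\C$ is the pull-back of $TM\otimes\C$,
which is stably trivial \cite{KM}. The Chern classes of $T$ are
therefore divisible by $h$. By \eqref{eq:split}, they are rational
multiples of powers of $h$.

\subsection{The twisted index forms}

For $v\in S$, let $\gamma_v$ be the geodesic with initial vector $v$
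and $\mathcal R$ the Jacobi operator along it. On complex normal
fields $\xi$ of period $2\pi$ along $\gamma_v$, set
\[
  I_\theta(\xi)=\int_0^{2\pi}\bigl(|\nabla\xi+i\theta\xi|^2
  -\langle\mathcal R\xi,\xi\rangle\bigr)\,ds ,\qquad\theta\in\R .
\]
Translation of $s$ lifts the geodesic flow and preserves $I_\theta$.
So these forms are a family parametrised by $X$.

A field $\xi$ is in the kernel exactly when $e^{i\theta s}\xi$ is a
Jacobi field. All normal Jacobi fields have period $2\pi$, and they
form the tangent space of $X$. The kernel is thus zero for
$\theta\notin\Z$, and it is $TX\otimes\C$ for $\theta=0$. For each
$\theta$, the negative eigenspaces relative to the $L^2$ product then
form a vector bundle $W(\theta)$ on $X$.

We have $W(0)=N_\C$, where $N$ is the real negative bundle of the
prime geodesics. The bundles $W(\theta)$ with $0<\theta<1$ are all
isomorphic, and we denote them by $W$. Let $L$ be the line bundle on
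$X$ obtained from $S\times\C$ by letting the flow at time $s$ act on
$\C$ by $e^{-is}$.

\begin{prop}
  \label{prop:W}
  With a suitable choice of sign for the symplectic form $\omega$ on
  $X$, we have $c_1(L)=h$ and
  \[
    W\simeq N_\C\oplus T\simeq\overline W\otimes L .
  \]
\end{prop}

\begin{proof}
  For a Jacobi field $Y=Y_1+iY_2$,
  \[
    \frac{d}{d\theta}\Big|_{\theta=0}I_\theta(Y)
    =4\pi\bigl(\langle Y_1,\nabla Y_2\rangle
    -\langle\nabla Y_1,Y_2\rangle\bigr)=\pm4\pi\,\omega(Y_1,Y_2).
  \]
  This Hermitian form is definite, with opposite signs, on $T^{1,0}X$
  and $T^{0,1}X$. Choose the sign of $\omega$ so that it is negative
  on $T^{1,0}X=T$. First order perturbation theory, uniform over the
  compact $X$, gives $W(\theta)\simeq N_\C\oplus T$ for small
  $\theta>0$.

  Complex conjugation gives $W(-\theta)\simeq\overline{W(\theta)}$.
  Moreover $I_{\theta-1}(e^{is}\xi)=I_\theta(\xi)$, and multiplication
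  by $e^{is}$ commutes with translations up to the character defining
  $L$. Hence $W(\theta)\simeq W(\theta-1)\otimes L$, which is the
  second isomorphism.

  In particular $2c_1(T)=\operatorname{rank}(W)\,c_1(L)$. Now
  $c_1(L)=\pm h$, with a sign that depends only on our conventions. By
  \eqref{eq:quadric}, it is $+$.
\end{proof}

The choice of sign for $\omega$ does not affect \eqref{eq:RR} or
\eqref{eq:volume}, where $X$ carries its symplectic orientation.

\subsection{The filtration of the loop space}

Let $\Lambda$ be the space of $H^1$ loops $c:\R/\Z\to M$. The group
$G=\R/\Z$ acts by $(\tau c)(x)=c(x+\tau)$, and fixes the constant
loops $M$. Let $t$ be the character $e^{2\pi i\tau}$ and
$u=c_1(t^{-1})\in H^2(BG;\Z)$. Put
\[
  \Lambda_k=\{c:\|\dot c\|_{L^2}\leq2\pi k\},\qquad\Lambda_0=M .
\]
The nonconstant critical points of the energy form the manifolds
$S_k\simeq S$ of $k$-fold geodesics. They are nondegenerate, since the
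null space consists of the periodic Jacobi fields. Up to equivariant
homotopy, $\Lambda_k$ is obtained from $\Lambda_{k-1}$ by attaching
the disc bundle of the negative bundle $N_k\to S_k$; see
\cite{Klingenberg,Hingston}.

The element $\tau$ acts on $S_k$ by the flow at time $2\pi k\tau$.
Thus $L$ pulls back to $t^{-k}$, and the Borel construction of $S_k$
is the circle bundle over $X\times BG$ with Euler class $\pm(h-ku)$.
This class is not a zero divisor, so
\[
  A_k:=H_G^*(S_k;\Z)=H^*(X;\Z)[u]/(h-ku).
\]

\begin{lemma}
  \label{lem:A}
  We have $A_k^2=\Z u\simeq\Z$. For $q>m$, the group $A_k^{2q}$ has
  order $k^\chi$. If $q>m$, $c\in R$ and $cu^q=0$ in $A_k\otimes R$,
  then $c\in k^{m+1}R$.
\end{lemma}

\begin{proof}
  The first claim follows from $H^2(X;\Z)=\Z h$. For $q>m$, setting
  $u=1$ identifies $A_k^{2q}$ with $H^*(X;\Z)/(h-k)$. As $h$ is
  nilpotent, this group has order $k^\chi$. If $c=(k-h)z$ with
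  $z\in H^*(X;R)$, then $z=c\sum_j h^j/k^{j+1}$. Integration over $X$
  gives $2c/k^{m+1}\in R$.
\end{proof}

A complex normal field of period $2\pi k$ is uniquely a sum
$\sum_{j=0}^{k-1}e^{ijs/k}\xi_j$, where each $\xi_j$ has period
$2\pi$. Its index form is $k\sum_j I_{j/k}(\xi_j)$. Tangential fields
add no negative direction. Hence, equivariantly,
\[
  N_k\otimes\C=\bigoplus_{j=0}^{k-1}W(j/k)\otimes t^j .
\]
For odd $k$, conjugation pairs the summands $j$ and $k-j$, and
\begin{equation}
  \label{eq:Nk}
  N_k=N\oplus\bigoplus_{0<j<k/2}\bigl(W\otimes t^j\bigr)_\R .
\end{equation}

Let $\lambda$ be the rank of $N$. For every $k$, the rank of $N_k$ is
$\lambda+(k-1)(\lambda+m)$. The first nonzero group
$H_j(\Lambda,M;\Z/2)$ therefore occurs for $j=\lambda$. Since
$\pi_j(\Lambda,M)=\pi_{j+1}(M)$, we get $\lambda=m$. So $W$ has
complex rank $2m$, we have $c_1(T)=mh$, and $N_k$ has real rank
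\[
  d_k=(2k-1)m .
\]

The bundles $N_k$ are orientable, as $S$ is simply connected. Choose
Thom classes $U_k$, so that
$H_G^*(\Lambda_k,\Lambda_{k-1};\Z)=A_kU_k$. All these groups lie in
degrees of the parity of $m$. The long exact sequences thus split into
\begin{equation}
  \label{eq:exact}
  0\to A_kU_k\to H_G^*(\Lambda_k,M;\Z)\to
  H_G^*(\Lambda_{k-1},M;\Z)\to0 .
\end{equation}

\section{Results on the Chern character}

\begin{thm}
  \label{thm:odd}
  On a Zoll sphere of dimension $n\geq4$, the classes $\ch_j(W)$ with
  $j\leq m-2$ are, modulo $\ker h$, the same multiples of $h^j$ as for
  the round metric. Moreover
  \[
    \ch_j(T)=\frac{n+1-2^j}{j!}\,h^j\qquad\text{for all odd }j<m .
  \]
\end{thm}

\subsection{From the homotopy type to the Thom classes}

Let $y$ generate $H^n(M;\Z)$. We regard it as a class in
$H_G^n(M;\Z)$, and let $\delta\in H_G^{n+1}(\Lambda,M;\Z)$ be its
coboundary.

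\begin{lemma}
  \label{lem:beta}
  For each power $k$ of $3$ there is a nonzero $\beta_k\in R$ such
  that
  \begin{equation}
    \label{eq:beta}
    ku\,U_k=\beta_k\,u^{(k-1)m}\delta
    \qquad\text{in }H_G^*(\Lambda_k,M;R).
  \end{equation}
  The rational number $|\beta_k|$ depends only on $n$ and $k$.
\end{lemma}

\begin{proof}
  Put $q=d_k+2$ and $H=H_G^q(\Lambda,M;\Z)$. Since $d_{k+1}>q+1$, we
  have $H=H_G^q(\Lambda_k,M;\Z)$. For $j<k$ we have $q-d_j>2m$. By
  \eqref{eq:exact} and Lemma~\ref{lem:A}, the class $uU_k$ generates
  an infinite cyclic subgroup of $H$ of index $((k-1)!)^\chi$.

  Fix $x_0\in M$. The module $H_G^*(M,x_0;\Z)=y\,\Z[u]$ vanishes in
  degree $q$, and in degree $q-1$ it is generated by $u^{(k-1)m}y$.
  The sequence of the triple $(\Lambda,M,x_0)$ gives
  \[
    H/\Z u^{(k-1)m}\delta\ \simeq\ B_k:=H_G^q(\Lambda,x_0;\Z).
  \]
  This group depends only on the homotopy type of $M$.

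  Carlsson and Cohen \cite{CC} proved that, for a connected based
  CW complex $Z$, the space $EG_+\wedge_G\Lambda\Sigma Z$ is stably
  equivalent to
  $\bigvee_{j\geq1}E(\Z/j)_+\wedge_{\Z/j}Z^{\wedge j}$, where $\Z/j$
  permutes the factors cyclically. Taking $Z=S^m$, we obtain
  \begin{equation}
    \label{eq:B}
    B_k\simeq\bigoplus_{j\geq1}H^{q-jm}(\Z/j;\widetilde\Z),
  \end{equation}
  where $\widetilde\Z$ is the orientation module of $(\R^m)^j$. As
  $m\geq3$, the degree $q-jm=(2k-1-j)m+2$ is negative for $j\geq2k$
  and positive for $j<2k$. So $B_k$ is finite, and its $j$-th summand
  is killed by $j$. The largest power of $3$ below $2k$ is $k$, so $k$
  kills $B_k\otimes R$. This gives \eqref{eq:beta} for some
  $\beta_k\in R$.

  Finally, $H$ has rank one. Comparing the indices of the two cyclic
  subgroups gives
  \begin{equation}
    \label{eq:value}
    |\beta_k|=k\,((k-1)!)^\chi/|B_k| ,
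  \end{equation}
  which is nonzero and independent of $(M,g)$.
\end{proof}

\subsection{Euler class computations}

Let $w_1,\dots,w_{2m}$ be the formal Chern roots of $W$. By
\eqref{eq:split}, there is a unique polynomial $F\in R[z]$ of degree
less than $m$ with
\[
  \prod_{r=1}^{2m}\bigl(1+w_r-\tfrac h2\bigr)\equiv F(h)\pmod{\ker h}.
\]
We have $F(0)=1$. Since $W\simeq\overline W\otimes L$, the polynomial
$F$ is even.

For $k=3^a$ with $a\geq1$, let $J_k$ be the set of odd integers $\nu$
prime to $3$ with $0<\nu<k$. It has $k/3$ elements, and the numbers
$\pm\nu$ represent each unit modulo $k$ once.

\begin{prop}
  \label{prop:congruence}
  For $k=3^a$ with $a\geq1$,
  \[
    \prod_{\nu\in J_k}F(2k/\nu)\equiv\prod_{\nu\in J_k}F_0(2k/\nu)
    \pmod{k^mR}.
  \]
\end{prop}

\begin{proof}
  Put $l=k/3$ and use coefficients in $R$. Let $\Lambda'$ be $\Lambda$
  with $G$ acting through $\tau\mapsto3\tau$. Its critical manifold at
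  level $j$ is $S_{3j}$ as a $G$-space. The parity argument for
  \eqref{eq:exact} applies again. It gives an injection
  \begin{equation}
    \label{eq:inj}
    (A_k\otimes R)\,U'\hookrightarrow H_G^*(\Lambda_l',M),
  \end{equation}
  where $U'$ is the Thom class at level $l$. Let $\delta'$ be the
  coboundary of $y$ in $H_G^*(\Lambda'_l,M)$. We find two relations
  between $U'$ and $\delta'$.

  The change of groups $H_G^*(\Lambda_l,M)\to H_G^*(\Lambda_l',M)$
  sends $u$, $U_l$, $\delta$ to $3u$, $U'$, $\delta'$. Applied to
  \eqref{eq:beta} at level $l$, it gives
  \begin{equation}
    \label{eq:first}
    ku\,U'=3^{(l-1)m}\beta_l\,u^{(l-1)m}\delta' .
  \end{equation}

  The iteration map $\iota:\Lambda'\to\Lambda$, $(\iota c)(x)=c(3x)$,
  is equivariant. It sends $(\Lambda_l',\Lambda_{l-1}')$ into
  $(\Lambda_k,\Lambda_{k-1})$ and is the identity on $M$. It commutes
  with the pointwise exponential map, and identifies $N_l$ with the
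  subbundle of $N_k$ fixed by $\Z/3$. By \eqref{eq:Nk}, therefore,
  $\iota^*U_k=\pm eU'$, where $e$ is the Euler class of the remaining
  summands:
  \[
    e=\prod_{\substack{0<j<k/2\\3\nmid j}}\ \prod_{r=1}^{2m}(w_r-ju)
    =\prod_{\nu\in J_k}\ \prod_{r=1}^{2m}
    \Bigl(w_r-\frac h2+\frac{\nu u}2\Bigr).
  \]
  Here $\nu=k-2j$, and we used $h=ku$. Applying $\iota^*$ to
  \eqref{eq:beta} at level $k$ gives
  \begin{equation}
    \label{eq:second}
    ku\,eU'=\pm\beta_k\,u^{(k-1)m}\delta' .
  \end{equation}

  The element $ku=h$ of $A_k\otimes R$ kills $\ker h$. We may thus
  compute $ku\,e$ with $F$, and we find
  \[
    ku\,e=k\varepsilon\,u^{2lm+1},\qquad
    \varepsilon=\prod_{\nu\in J_k}(\nu/2)^{2m}F(2k/\nu)\in R^\times .
  \]
  Write $|\beta_k|/(3^{(l-1)m}|\beta_l|)=P/Q$ with coprime positive
  integers $P$ and $Q$. By Lemma~\ref{lem:beta}, they do not depend on
  $(M,g)$. Multiply \eqref{eq:first} by $Pu^{2lm}$ and
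  \eqref{eq:second} by $Q$. The right sides then agree up to sign. By
  \eqref{eq:inj} we get $k(Q\varepsilon\mp P)u^{2lm+1}=0$ in
  $A_k\otimes R$, and Lemma~\ref{lem:A} yields
  \[
    Q\varepsilon\equiv\pm P\pmod{k^mR}.
  \]

  As $\varepsilon$ is a unit and $P$, $Q$ are coprime, neither is
  divisible by $3$. The same congruence holds for the round metric.
  The two products in the statement thus agree modulo $k^m$ up to
  sign. Both are $1$ modulo $3$, so the sign is $+$.
\end{proof}

\begin{rem}
  Here is a check, for the round $S^4$ and $k=3$. Formulae
  \eqref{eq:B} and \eqref{eq:value} give $|B_3|=60$, $|\beta_1|=1$ and
  $|\beta_3|=4/5$. On the other side, $W_0=4+4L-L^{-1}-L^2$ in
  $K$-theory. Setting $u=1$ and $h=3$ in $e$ gives
  $2^4/((-4)\cdot5)=-4/5$, as predicted.
\end{rem}

\subsection{End of the proof of Theorem~\ref{thm:odd}}

Let $v_3$ be the $3$-adic valuation.

\begin{lemma}
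  \label{lem:sum}
  If $r>0$ is even and $k=3^a$, then
  $v_3\bigl(\sum_{\nu\in J_k}\nu^{-r}\bigr)=a-1$.
\end{lemma}

\begin{proof}
  Inversion permutes the units modulo $k$. So twice the sum is
  congruent modulo $k$ to $\Sigma_a=\sum j^r$, taken over $0<j<3^a$
  with $3\nmid j$. We have $\Sigma_1\equiv2\pmod3$. Expanding
  $(j+b3^a)^r$ and summing over $b=0,1,2$ gives
  $\Sigma_{a+1}\equiv3\Sigma_a\pmod{3^{a+1}}$. Hence
  $\Sigma_a\equiv2\cdot3^{a-1}\pmod{3^a}$.
\end{proof}

Suppose that $F\neq F_0$. In $R[[z^2]]$, write
\[
  F/F_0=1+cz^r+O(z^{r+2}),\qquad c\neq0,\quad r\geq2\text{ even}.
\]
Since $2r\geq r+2$,
\[
  \prod_{\nu\in J_k}\frac{F(2k/\nu)}{F_0(2k/\nu)}
  \equiv1+c\,(2k)^r\sum_{\nu\in J_k}\nu^{-r}\pmod{k^{r+2}R}.
\]
By Lemma~\ref{lem:sum}, the last term has valuation $v_3(c)+a(r+1)-1$.
For large $a$ this is less than $a(r+2)$, so it is also the valuation
of the left side minus $1$. Proposition~\ref{prop:congruence} then
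gives
\[
  v_3(c)+a(r+1)-1\geq am
\]
for all large $a$. Therefore $r\geq m-1$.

So $F$ and $F_0$ agree through degree $m-2$. If $m$ is even they agree
through degree $m-1$, both being even. By Newton's identities, the
classes $\ch(W)e^{-h/2}$ agree with the round ones in the same range,
modulo $\ker h$. The same then holds for $\ch(W)$.

This range contains all odd $j<m$. For odd $j$ we have
$\ch_j(N_\C)=0$, so $\ch_j(W)=\ch_j(T)$. This class is a multiple of
$h^j$, and $h^j\notin\ker h$. The theorem follows from
\eqref{eq:quadric}. \qed

\section{Results on the multiplicities}

\begin{thm}
  \label{thm:mult}
  Let $(M,g)$ be a Zoll sphere with $4\leq n\leq7$. Then
  $c(T)=(1+h)^{n+1}/(1+2h)$, and
  \[
    \mu_k(g)=\binom{n+k}{n}-\binom{n+k-2}{n}\qquad\text{for large }k .
  \]
  In particular, if eigenvalues are listed in increasing order with
  multiplicity, there is an integer $s$ such that
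  $\lambda_{j+s}(g)-\lambda_j(g_0)$ is bounded as $j\to\infty$.
\end{thm}

By \eqref{eq:RR} and \eqref{eq:volume}, it suffices to prove the
formula for $c(T)$.

\subsection{Reduction to an even complex dimension}

For odd $n$, put $Y=X$. For even $n$, let $Y$ be the symplectic cut
\cite{Lerman} of the unit codisc bundle of $M$, in which each geodesic
orbit on the boundary is collapsed to a point. It contains $X$ as a
symplectic hypersurface with normal bundle $L$, and the complement
retracts onto $M$. The class dual to $X$ extends $h$, and we give it
the same name. We then have
\begin{equation}
  \label{eq:adj}
  c(Y)|_X=(1+h)\,c(T),
\end{equation}
and exact sequences
$0\to H^{j-2}(X;\Q)\to H^j(Y;\Q)\to H^j(M;\Q)\to0$. The Chern classes
of $Y$ vanish on $M$, so they are rational multiples of powers of $h$.

In both cases $Y$ is a closed almost complex manifold. Its complex
dimension is $d=4$ for $n=4,5$ and $d=6$ for $n=6,7$. Its middle Betti
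number is $2$, and
\[
  \int_Yh^d=2,\qquad\chi(Y)=d+2,\qquad
  c_j(Y)=\gamma_jh^j\ \text{ with }2\gamma_j\in\Z .
\]
Thus $\gamma_1=d$ and $\gamma_d=(d+2)/2$. Below, Pontryagin classes
are also identified with their coefficients.

The signature $\sigma$ of $Y$ is $0$ or $2$, since $\int_Yh^d>0$. Let
$\chi^p$ be the coefficients of the $\chi_y$-genus \cite{Hirzebruch}.
They are integers, with $\chi^p=\chi^{d-p}$,
$\sigma=\sum\chi^p$ and $\chi(Y)=\sum(-1)^p\chi^p$. For $d=4$ this
gives $\sigma-\chi(Y)=4\chi^1$, so $\sigma=2$. For $d=6$ it gives
$\sigma+\chi(Y)=4(\chi^0+\chi^2)$, so $\sigma=0$. The signature
theorem now reads
\begin{equation}
  \label{eq:sign}
  7p_2-p_1^2=45\quad(d=4),\qquad
  62p_3-13p_1p_2+2p_1^3=0\quad(d=6).
\end{equation}

\subsection{Dimensions four and five}

For the round metric, $(\gamma_1,\dots,\gamma_4)=(4,7,6,3)$. In
general, write $\gamma_2=7+a$, with $2a\in\Z$. Then
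\[
  p_1=2-2a,\qquad p_2=(7+a)^2-8\gamma_3+6 .
\]

If $n=4$, then \eqref{eq:adj} and $\chi(X)=4$ give $\gamma_3=6+a$.
Equation \eqref{eq:sign} becomes $a(3a+50)=0$.

If $n=5$, Theorem~\ref{thm:odd} fixes $\ch_3$, hence
$\gamma_1^3-3\gamma_1\gamma_2+3\gamma_3$. So $\gamma_3=6+4a$, and
\eqref{eq:sign} becomes $a(3a-118)=0$.

In both cases $2a\in\Z$ forces $a=0$, and all the $\gamma_j$ have
their round values.

\subsection{Dimensions six and seven}

The round values are now $(6,16,24,22,12,4)$. Theorem~\ref{thm:odd},
together with \eqref{eq:adj} when $n=6$, fixes $\ch_3(Y)$. We may thus
write
\[
  \gamma_2=16+a,\quad\gamma_3=24+6a,\quad\gamma_4=22+b,\quad
  \gamma_5=12+f .
\]
If $n=6$, then \eqref{eq:adj} and $\chi(X)=6$ give $f=b-5a$. If $n=7$,
Theorem~\ref{thm:odd} fixes $\ch_5$ as well. The quotient of $c(Y)$ by
its round value is then even through degree $5$, so it is
$1+ah^2+(b-16a)h^4$ in that range. This gives $f=6b-72a$. The
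Pontryagin classes are
\begin{gather*}
  p_1=4-2a,\qquad p_2=12-40a+a^2+2b,\\
  p_3=8+244a+36a^2-(32+2a)b+12f ,
\end{gather*}
and \eqref{eq:sign} becomes
\begin{align}
  \label{eq:six}
  12(3a+56)\,b&=a\,(5a^2+618a+6804)&&(n=6),\\
  \label{eq:seven}
  36(a-33)\,b&=a\,(5a^2+618a-18120)&&(n=7).
\end{align}

We next use integrality. For $x\in\Z$, the number
$\int_Ye^{xh}\widehat A(Y)=\int_Ye^{(x-3)h}\Td(Y)$ is an index, hence
an integer. Recall that
$\widehat A=1-p_1/24+(7p_1^2-4p_2)/5760+\cdots$. The difference from
the round value is therefore
\[
  D(x)=\frac a{144}\,x^4+\frac{6a+3a^2-b}{720}\,x^2+D(0).
\]
The integrality of $D(2)-4D(1)+3D(0)$ and of $D(1)-D(0)$ gives
\[
  a\in12\Z,\qquad b=3a^2+11a+720w\quad\text{with }w\in\Z .
\]

\smallskip
\noindent$\bullet$ \emph{The case $n=6$.} Equation \eqref{eq:six}
becomes
\[
  a\,(103a^2+1794a+588)=-2^6\,3^3\,5\,(3a+56)\,w .
\]
As $12\mid a$, the bracket on the left is $4$ modulo $8$ and $3$
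modulo $9$. Hence $9\mid a$. Since $4\mid3a+56$, we get $2^6\mid a$.
Then $8\mid 3a+56$, and so $2^7\mid a$. The integer $z=(3a+56)/8$ is
therefore $7$ modulo $432$, and in particular odd.

Multiply the equation by $27$ and reduce modulo $3a+56$. This shows
that $3a+56$ divides
\[
  56\,(103\cdot56^2-5382\cdot56+5292)=2^5\cdot7^2\cdot31^2 .
\]
So $z$ divides $7^2\cdot31^2$. The positive divisors are
$1,7,31,49,217,961,1519,6727,47089$. Modulo $432$ they are
$1,7,31,49,217,97,223,247,1$. Only $7$ is congruent to $\pm7$. Thus
$z=7$ and $a=0$.

\smallskip
\noindent$\bullet$ \emph{The case $n=7$.} Equation \eqref{eq:seven}
becomes
\[
  a\,(103a^2-3786a+5052)=-2^6\,3^4\,5\,(a-33)\,w .
\]
The bracket on the left is again $4$ modulo $8$ and $3$ modulo $9$,
and $3\mid a-33$. Hence $16\mid a$ and $81\mid a$. The integer
$z=(a-33)/3$ is therefore $-11$ modulo $432$, and in particular prime
to $3$.

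Reducing the equation modulo $a-33$ shows that $a-33$ divides
$33\cdot7719=3^2\cdot11\cdot31\cdot83$. So $z$ divides
$11\cdot31\cdot83$. The positive divisors are
$1,11,31,83,341,913,2573,28303$. Modulo $432$ they are
$1,11,31,83,341,49,413,223$. Only $11$ is congruent to $\pm11$. Thus
$z=-11$ and $a=0$.

\smallskip
In both cases \eqref{eq:six} or \eqref{eq:seven} now gives $b=0$, and
then $f=0$. All the $\gamma_j$ have their round values. With
\eqref{eq:adj} for even $n$, this proves Theorem~\ref{thm:mult}. \qed

\subsection{The higher dimensions}

For the round metric, the fibre of $N$ at a great circle is the
orthogonal complement of its plane in $\R^{n+1}$. Hence
$p(N_0)=(1+h^2)^{-1}$.

\begin{prop}
  \label{prop:criterion}
  For a Zoll sphere of any dimension $n\geq4$, the following are
  equivalent:
  \begin{enumerate}
  \item $\mu_k(g)=\mu_k(g_0)$ for all large $k$;
  \item $c(T)=(1+h)^{n+1}/(1+2h)$.
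  \end{enumerate}
  Both hold if $p(N)=(1+h^2)^{-1}$ in $H^*(X;\Q)$.
\end{prop}

\begin{proof}
  By \eqref{eq:RR}, (2) implies (1). Conversely, $\widehat A(X)$ is a
  polynomial in $h$, so (1) determines it. It then determines the even
  Chern characters of $T$. Theorem~\ref{thm:odd} gives the odd ones
  below degree $m$, and $\int_Xc_m(T)=\chi$ gives the top class. This
  proves (2).

  Now suppose that $p(N)$ has its round value. Then $\ch(W)$ is a
  polynomial in $h$, and $\ch(W)e^{-h/2}$ is even. By
  Theorem~\ref{thm:odd},
  \[
    \ch(T)-\ch(T_0)=\ch(W)-\ch(W_0)=\kappa\,h^re^{h/2},
    \qquad\kappa\in\Q,
  \]
  where $r$ is the even one of $m-1$ and $m$. Newton's identities and
  $c_1(T)=mh$ give
  \[
    c_m(T)-c_m(T_0)=
    \begin{cases}
      -(m-1)!\,\kappa\,h^m&\text{if }r=m,\\
      -\tfrac12(m+1)\,(m-2)!\,\kappa\,h^m&\text{if }r=m-1.
    \end{cases}
  \]
  The left side vanishes, because $\chi$ depends only on $n$. So
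  $\kappa=0$, and (2) holds.
\end{proof}

\end{document}
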